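\documentclass{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\OL}{\mathbb{O}}
\newcommand{\AM}{\mathbb{M}}
\newcommand{\ML}{\mathbb{M}_{\mathrm{Lip}}}
\newcommand{\Wb}{\mathbb{W}_b}
\newcommand{\one}{\mathbf{1}}

\title[Conditional Control via Martingale Representation]{Conditional Control with Hard Killing\\ via Martingale Representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Carmona and Lacker that open-loop and Markovian controls yield the same value in the conditional control problem of P.L. Lions. The proof uses only Girsanov's theorem, It\^o's representation theorem and elementary estimates. It applies to every open set, and it shows that bounded Lipschitz feedbacks suffice.
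\end{abstract}

\maketitle

\section{\textbf{Introduction}}

In his 2016 course at the Coll\`ege de France \cite{Lions}, P.L. Lions introduced a control problem in which the cost incurred at time $t$ is averaged only over those trajectories which have stayed in a domain $D$ until time $t$. He asked whether a controller who remembers the past can do better than one who sees only the current state. Carmona and Lacker \cite{CL} proved that memory brings no advantage. The purpose of this note is to derive their theorem from textbook stochastic calculus.

Two proofs are known to us, and both rest on the mimicking theorem of Brunick and Shreve \cite{BS}, which extends that of Gy\"ongy \cite{Gy} to degenerate It\^o processes. Carmona and Lacker apply it to the stopped state. They must then show that the mimicking process stays on the boundary once it gets there, which requires a uniqueness theorem for a degenerate equation. A further argument, on the continuity of exit times, handles unbounded controls. Jettkant \cite{Je}, working independently with bounded coefficients of McKean--Vlasov type, mimics the pair formed by the state and the time it has spent outside $\overline D$, and recovers the exit time from this pair under an exterior cone condition. Both proofs use the regularity of $\partial D$, and both obtain strong solutions from Veretennikov's theorem \cite{Ve}.

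None of these ingredients is needed here. We compare the controlled process directly with the diffusion driven by a Lipschitz feedback $\phi$. By Girsanov's theorem, the two can be realized by the same path, with the same exit time, under two different measures. Under the second measure, a function of the surviving state is a stochastic integral whose integrand depends only on time and on the surviving state. Such an integrand cannot distinguish the control from its conditional mean given the surviving state. The killed marginals of the two processes are therefore close as soon as $\phi$ is close to this conditional mean, and Jensen's inequality compares the costs. Unbounded controls are truncated by another change of measure, so that the continuity of the exit time never comes into question.

Several ideas are borrowed. Replacing a control by its conditional mean and applying Jensen's inequality is the strategy of \cite{La}. It was used for soft killing in \cite{CLL}, and versions for hard killing appear in \cite{CGL,HJ,CL,Je}. The Markovian form of representation integrands is classical \cite{CJPS,EPQ}, and Markovian backward equations were used in \cite{CF} to find feedback equilibria in games with absorption. We prove the case that we need. Our comparison is a probabilistic form of the duality method for Fokker--Planck equations; see \cite{BRS} for related estimates without killing. Changes of measure are also used in \cite{CTZ} to avoid the irregularity of the exit time and to truncate controls. The contribution of this note is to combine these ideas into a proof which needs no prior mimicking theorem. For the analysis of the feedback problem itself, see \cite{ALL}.

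\section{\textbf{The Conditional Exit Control Problem}}

Let $D\subset\RR^d$ be a nonempty open set and let $T>0$. The costs $f:D\times\RR^d\to\RR$ and $g:D\to\RR$ are Borel functions, $f$ is convex in its second argument, and
\begin{equation}\label{fo:growth}
|f(x,a)|+|g(x)|\le c(1+|a|^2).
\end{equation}
In \cite{CL}, the set $D$ is bounded and smooth, and $f,g$ are continuous and dominated by a multiple of $1+|x|^2+|a|^2$. Those hypotheses imply ours. As in the proofs of \cite{CL}, the volatility is the identity. A constant invertible volatility reduces to this case by a linear change of variables.

The filtered space $(\Omega,\cF,\FF,\PP)$ carries a $d$-dimensional $\FF$-Brownian motion $W$ and an $\cF_0$-measurable, $D$-valued random variable $\xi$. We assume the usual conditions. This loses nothing, because a progressively measurable process for the augmented filtration agrees $dt\otimes d\PP$-a.e.\ with one for the original filtration. For a continuous path $x$, put $\tau(x)=\inf\{t\in[0,T]:x_t\notin D\}$, with $\inf\emptyset=\infty$. Since $D$ is open, $\tau(x)>t$ if and only if $x_s\in D$ for all $s\le t$.

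The set $\OL$ of \emph{open-loop controls} consists of the progressively measurable $\RR^d$-valued processes $\alpha$ with $\EE\int_0^T|\alpha_t|^2dt<\infty$. The state is $X_t=\xi+\int_0^t\alpha_s\,ds+W_t$, and the cost is
\begin{equation}\label{fo:cost}
J(\alpha)=\int_0^T\EE[f(X_t,\alpha_t)\,|\,\tau(X)>t]\,dt+\EE[g(X_T)\,|\,\tau(X)>T]
\end{equation}
if $\PP(\tau(X)>T)>0$, and $J(\alpha)=\infty$ otherwise.

The set $\AM$ of \emph{Markovian controls} consists of the Borel functions $\phi:[0,T]\times\RR^d\to\RR^d$ for which
\begin{equation}\label{fo:stopped}
dX_t=\one_D(X_t)\phi(t,X_t)\,dt+\one_D(X_t)\,dW_t,\qquad X_0=\xi,
\end{equation}
has a strong solution with $\EE\int_0^T|\phi(t,X_t)|^2dt<\infty$. The cost $J(\phi)$ is given by \eqref{fo:cost} with $\alpha_t=\phi(t,X_t)$. If there are several such solutions, any one may be used.

Let $\ML$ be the set of bounded Lipschitz functions $\phi:[0,T]\times\RR^d\to\RR^d$. For $\phi\in\ML$, the equation
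\begin{equation}\label{fo:free}
Y_t=\xi+\int_0^t\phi(s,Y_s)\,ds+W_t
\end{equation}
is solved path by path by Picard iteration. Its unique solution $Y^\phi$ is strong, and its law depends only on $\phi$ and the law of $\xi$. Stopping $Y^\phi$ at $\tau(Y^\phi)$ gives a solution of \eqref{fo:stopped}, and by Gronwall's lemma every solution of \eqref{fo:stopped} agrees with $Y^\phi$ until it leaves $D$. Thus $\ML\subset\AM$, and $J(\phi)$ can be computed from $Y^\phi$.

The second equality below is the theorem of Carmona and Lacker.

\begin{theorem}\label{th:main}
Under the above assumptions,
\[
\inf_{\phi\in\ML}J(\phi)=\inf_{\phi\in\AM}J(\phi)=\inf_{\alpha\in\OL}J(\alpha).
\]
\end{theorem}

Section \ref{se:mimicking} establishes the comparison of killed marginals, and Section \ref{se:proof} deduces the theorem.

\section{\textbf{An Approximate Mimicking Theorem for Killed Marginals}}\label{se:mimicking}

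We use two standard results, for which see \cite[Sections 3.4 and 3.5]{KS}.

\smallskip
\noindent\emph{Girsanov's theorem.} Let $u$ be progressively measurable with $\int_0^T|u_s|^2ds<\infty$ a.s., and put
\[
\mathcal E_t(u)=\exp\Big(\int_0^tu_s\cdot dW_s-\frac12\int_0^t|u_s|^2ds\Big).
\]
Suppose that $\mathcal E(u)$ is a martingale, as it is when $u$ or $\mathcal E(u)$ is bounded. Then $\mathcal E_T(u)\,\PP$ is a probability measure equivalent to $\PP$ and equal to $\PP$ on $\cF_0$, under which $W-\int_0^\cdot u_s\,ds$ is an $\FF$-Brownian motion.

\smallskip
\noindent\emph{It\^o's representation theorem.} If $B$ is an $\FF$-Brownian motion and $F$ is a square-integrable function of $\xi$ and $(B_s)_{s\le t}$, then $F=\EE[F|\cF_0]+\int_0^tH_s\cdot dB_s$ for a progressively measurable $H$ with $\EE\int_0^t|H_s|^2ds<\infty$. (The version with $\xi$ follows from the usual one by multiplying by bounded functions of $\xi$ and taking $L^2$ limits of sums.)

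\smallskip
We begin by identifying $H$ when $F$ is a function of the surviving state of a diffusion.

\begin{lemma}\label{le:integrand}
Let $\phi\in\ML$, let $B$ be an $\FF$-Brownian motion under a probability measure $\QQ$ equivalent to $\PP$, and let $X$ solve \eqref{fo:free} with $B$ in place of $W$. Write $\tau=\tau(X)$. Fix $t\le T$ and a bounded Borel function $\psi$, and let $F=\psi(X_t)\one_{\{\tau>t\}}$. Then there is a Borel function $h$ such that the integrand in the representation $F=\EE^\QQ[F|\cF_0]+\int_0^tH_s\cdot dB_s$ satisfies
\[
H_s=h(s,X_s)\one_{\{\tau>s\}}\qquad ds\otimes d\QQ\text{-a.e.\ on }[0,t]\times\Omega.
\]
\end{lemma}

\begin{proof}
Given $s\le t$, $x\in\RR^d$ and a continuous path $w$, let $y$ solve $y_r=x+\int_s^r\phi(v,y_v)\,dv+w_r-w_s$ on $[s,t]$. Let $G(s,x,w)$ equal $\psi(y_t)$ if $y$ stays in $D$ on $[s,t]$, and $0$ otherwise. By Picard iteration, $G$ is Borel and depends on $w$ only through its increments on $[s,t]$. Moreover,
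\begin{equation}\label{fo:flow}
F=\one_{\{\tau>s\}}\,G(s,X_s,B),\qquad 0\le s\le t.
\end{equation}
Taking $s=0$ shows that the representation theorem applies to $F$.

Set $H=0$ after time $t$, and let $H^\epsilon_s=\epsilon^{-1}\int_s^{s+\epsilon}H_r\,dr$. The increments of $B$ after time $s$ are independent of $\cF_s$ under $\QQ$, so It\^o's isometry and \eqref{fo:flow} give
\[
\EE^\QQ[H^\epsilon_s\,|\,\cF_s]
=\epsilon^{-1}\,\EE^\QQ\big[F\,(B_{(s+\epsilon)\wedge t}-B_s)\,\big|\,\cF_s\big]
=\one_{\{\tau>s\}}\,h_\epsilon(s,X_s),
\]
where $h_\epsilon(s,x)=\epsilon^{-1}\EE^\QQ[G(s,x,B)(B_{(s+\epsilon)\wedge t}-B_s)]$ is Borel. Since $H_s$ is $\cF_s$-measurable, Jensen's inequality yields
\[
\EE^\QQ\int_0^t\big|\one_{\{\tau>s\}}h_\epsilon(s,X_s)-H_s\big|^2ds\le\EE^\QQ\int_0^t|H^\epsilon_s-H_s|^2ds .
\]
The right side tends to $0$ with $\epsilon$, by continuity of translations in $L^2(ds\otimes d\QQ)$. Choose $\epsilon_j\to0$ along which $\one_{\{\tau>s\}}h_{\epsilon_j}(s,X_s)\to H_s$ a.e. Then take $h=\lim_jh_{\epsilon_j}$ where this limit exists, and $h=0$ elsewhere.
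\end{proof}

Now let $\beta$ be progressively measurable with $|\beta|\le K$, and put
\[
X_t=\xi+\int_0^t\beta_s\,ds+W_t,\qquad \tau=\tau(X),\qquad \mu_t=\PP(X_t\in\cdot\,,\ \tau>t),\qquad \mu(dt,dx)=\mu_t(dx)\,dt.
\]
Disintegrating the law of $(t,X_t,\beta_t)$ under the finite measure $\one_{\{\tau>t\}}\,dt\,d\PP$ gives a Borel probability kernel $\kappa_{t,x}(da)$ on $\{|a|\le K\}$ such that
\begin{equation}\label{fo:kernel}
\EE\int_0^T\Phi(t,X_t,\beta_t)\one_{\{\tau>t\}}\,dt=\iint\Phi(t,x,a)\,\kappa_{t,x}(da)\,\mu(dt,dx)
\end{equation}
for every Borel $\Phi$ for which the left side converges absolutely. Define
\[
\hat\beta(t,x)=\int a\,\kappa_{t,x}(da).
\]
This is a version of $\EE[\beta_t\,|\,X_t=x,\ \tau>t]$, the feedback used in \cite{CL}, and $|\hat\beta|\le K$. For $\phi\in\ML$, let $\nu^\phi_t=\PP(Y^\phi_t\in\cdot\,,\ \tau(Y^\phi)>t)$. We write $\|m\|=\sup_{|\psi|\le1}\int\psi\,dm$ for the total variation norm.

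\begin{proposition}\label{pr:mimicking}
For every $\phi\in\ML$ with $|\phi|\le K$,
\[
\sup_{t\le T}\|\mu_t-\nu^\phi_t\|\le(2+16K^2T)^{1/2}\,\|\hat\beta-\phi\|_{L^2(\mu)}.
\]
\end{proposition}

\begin{proof}
Let $\gamma_s=\beta_s-\phi(s,X_s)$, so that $|\gamma|\le2K$. Under $\QQ=\mathcal E_T(-\gamma)\,\PP$, the process $B=W+\int_0^\cdot\gamma_s\,ds$ is an $\FF$-Brownian motion, and $X$ solves \eqref{fo:free} with $B$ in place of $W$. Since $\QQ=\PP$ on $\cF_0$, the law of $X$ under $\QQ$ is that of $Y^\phi$ under $\PP$.

Fix $t\le T$ and a Borel function $\psi$ with $|\psi|\le1$, and take $F$, $H$, $h$ as in Lemma \ref{le:integrand}. The continuous process $N_s=\EE^\QQ[F|\cF_s]$, $s\le t$, satisfies $|N|\le1$ and
\begin{equation}\label{fo:N}
dN_s=H_s\cdot dB_s=H_s\cdot dW_s+H_s\cdot\gamma_s\,ds.
\end{equation}
As $\PP$ and $\QQ$ are equivalent, this identity and the formula for $H$ hold under both measures. From here on, $\EE$ denotes expectation under $\PP$.

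Let $\theta=t\wedge\inf\{s:\int_0^s|H_r|^2dr\ge m\}$. It\^o's formula for $N^2$ gives
\[
\EE\int_0^\theta|H_s|^2ds\le1+2\,\EE\int_0^\theta|H_s||\gamma_s|\,ds\le1+\frac12\,\EE\int_0^\theta|H_s|^2ds+8K^2T.
\]
Letting $m\to\infty$ and setting $h(s,\cdot)=0$ for $s>t$, we obtain
\begin{equation}\label{fo:energy}
\|h\|_{L^2(\mu)}^2=\EE\int_0^t|H_s|^2ds\le2+16K^2T.
\end{equation}
In particular, the $dW$ integral in \eqref{fo:N} has mean zero. We have $\EE N_t=\EE F=\int\psi\,d\mu_t$. Since $\PP=\QQ$ on $\cF_0$, we also have $\EE N_0=\EE^\QQ F=\int\psi\,d\nu^\phi_t$. Hence, by \eqref{fo:N} and \eqref{fo:kernel},
\[
\int\psi\,d(\mu_t-\nu^\phi_t)
=\EE\int_0^th(s,X_s)\cdot\big(\beta_s-\phi(s,X_s)\big)\one_{\{\tau>s\}}\,ds
=\int h\cdot(\hat\beta-\phi)\,d\mu .
\]
The Cauchy--Schwarz inequality and \eqref{fo:energy} complete the proof.
\end{proof}

\begin{remark}
Although we do not need it, the exact equality of conditional marginals in \cite[Section 3]{CL} follows. Extend $\hat\beta$ by zero outside $D$. Let $\tilde X$ be a weak solution of $d\tilde X_t=\hat\beta(t,\tilde X_t)\,dt+d\tilde W_t$ with the same initial law as $X$, and let $\tilde\mu_t$ be its killed marginals. Choose $\phi_k\in\ML$, bounded by $K$, which converge to $\hat\beta$ in $L^2(\mu+\tilde\mu)$. Proposition \ref{pr:mimicking}, applied to $X$ and to $\tilde X$, gives $\mu_t=\lim_k\nu^{\phi_k}_t=\tilde\mu_t$ for all $t$.
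\end{remark}

\section{\textbf{Proof of Theorem \ref{th:main}}}\label{se:proof}

If $\phi\in\AM$ has state process $X$, then $\alpha_t=\phi(t,X_t)\one_{\{\tau(X)>t\}}$ belongs to $\OL$. Its state process coincides with $X$ up to and including time $\tau(X)\wedge T$, so it has the same exit time and the same cost. Thus
\[
\inf_{\OL}J\le\inf_{\AM}J\le\inf_{\ML}J.
\]
To close this chain, let $\Wb$ be the set of triples $(\PP',W',\beta)$ in which $\PP'$ is a probability measure equivalent to $\PP$ and equal to $\PP$ on $\cF_0$, the process $W'$ is an $\FF$-Brownian motion under $\PP'$, and $\beta$ is bounded and progressively measurable. The state of such a triple is $\xi+\int_0^\cdot\beta_s\,ds+W'$, and its cost is \eqref{fo:cost} computed under $\PP'$. It remains to prove that
\begin{align}
\inf_{\ML}J&\le\inf_{\Wb}J,\label{fo:first}\\
\inf_{\Wb}J&\le\inf_{\OL}J.\label{fo:second}
\end{align}

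\subsection*{Proof of \eqref{fo:first}}
Take a triple in $\Wb$ with finite cost. The law of $Y^\phi$, and hence $J(\phi)$, is unchanged when $(\PP,W)$ is replaced by $(\PP',W')$. We may therefore drop the primes and use the notation of Section \ref{se:mimicking}. Put $p(t)=\mu_t(D)$, so that $p(t)\ge p(T)>0$.

Since $\mu$ is a finite Borel measure, $\ML$ is dense in $L^2(\mu;\RR^d)$. After projecting onto the ball of radius $K$ and passing to a subsequence, we obtain $\phi_k\in\ML$ with $|\phi_k|\le K$ and $\phi_k\to\hat\beta$, both in $L^2(\mu)$ and $\mu$-a.e. By Proposition \ref{pr:mimicking}, $\eta_k=\sup_t\|\mu_t-\nu^{\phi_k}_t\|\to0$. Once $\eta_k<p(T)$, the conditional marginals of $Y^{\phi_k}$ are well defined and satisfy
\[
\bigg\|\frac{\nu^{\phi_k}_t}{\nu^{\phi_k}_t(D)}-\frac{\mu_t}{p(t)}\bigg\|\le\frac{2\eta_k}{p(T)},\qquad t\le T.
\]
The functions $f(x,\phi_k(t,x))$ and $g(x)$ are bounded by $c(1+K^2)$, so
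\[
J(\phi_k)=\int\frac{f(x,\phi_k(t,x))}{p(t)}\,\mu(dt,dx)+\EE[g(X_T)\,|\,\tau>T]+o(1).
\]
The function $f(x,\cdot)$ is convex and finite, hence continuous. By dominated convergence, Jensen's inequality and \eqref{fo:kernel}, the integral above converges to
\[
\int\frac{f(x,\hat\beta(t,x))}{p(t)}\,\mu(dt,dx)
\le\iint\frac{f(x,a)}{p(t)}\,\kappa_{t,x}(da)\,\mu(dt,dx)
=\int_0^T\EE[f(X_t,\beta_t)\,|\,\tau>t]\,dt .
\]
Thus $\lim_kJ(\phi_k)$ is at most the cost of the triple, which proves \eqref{fo:first}.

\subsection*{Proof of \eqref{fo:second}}
Let $\alpha\in\OL$ have state $X$ and finite cost, so that $q=\PP(\tau(X)>T)>0$. We remove the large values of $\alpha$ by a change of measure. Put
\[
u^n_t=\alpha_t\one_{\{|\alpha_t|>n\}},\qquad Z^n=\mathcal E(-u^n),\qquad\theta_n=\inf\{t\in[0,T]:Z^n_t=2\},\qquad\zeta_n=Z^n_{\theta_n\wedge T}.
\]
The local martingale $Z^n_{\cdot\wedge\theta_n}$ is bounded by $2$. By Girsanov's theorem,
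\[
\PP^n=\zeta_n\,\PP,\qquad W^n_t=W_t+\int_0^{t\wedge\theta_n}u^n_s\,ds,\qquad\beta^n_t=\alpha_t\one_{\{|\alpha_t|\le n,\ t\le\theta_n\}}
\]
define a triple in $\Wb$. Its state is $X^n_t=\xi+\int_0^{t\wedge\theta_n}\alpha_s\,ds+W_t$.

Since $\EE\int_0^T|u^n_t|^2dt\to0$, Doob's inequality gives $\sup_t|\log Z^n_t|\to0$ in $L^1(\PP)$, and hence almost surely along a subsequence, to which we pass. Almost surely, then, $\zeta_n\to1$ and $\theta_n=\infty$ for all large $n$. For these $n$, the paths $X^n$ and $X$ are \emph{identical}, and $\beta^n_t=\alpha_t$ whenever $n\ge|\alpha_t|$. Using $\zeta_n\le2$, $|\beta^n|\le|\alpha|$ and \eqref{fo:growth}, dominated convergence gives
\begin{align*}
\EE\big[\zeta_n\one_{\{\tau(X^n)>t\}}\big]&\to\PP(\tau(X)>t)&&\text{for every }t,\\
\EE\big[\zeta_nf(X^n_t,\beta^n_t)\one_{\{\tau(X^n)>t\}}\big]&\to\EE\big[f(X_t,\alpha_t)\one_{\{\tau(X)>t\}}\big]&&\text{for a.e.\ }t,\\
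\EE\big[\zeta_ng(X^n_T)\one_{\{\tau(X^n)>T\}}\big]&\to\EE\big[g(X_T)\one_{\{\tau(X)>T\}}\big].
\end{align*}
The left side of the first line is nonincreasing in $t$, so for large $n$ it is at least $q/2$ for all $t\le T$. The left side of the second line is bounded in absolute value by $2c(1+\EE|\alpha_t|^2)$, which is integrable in $t$. A last application of dominated convergence shows that the cost of $(\PP^n,W^n,\beta^n)$ tends to $J(\alpha)$. This proves \eqref{fo:second}, and with it Theorem \ref{th:main}. \qed

\end{document}
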